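\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Hessian at even unimodular lattices]{A short proof of the
  Hessian formula for even unimodular lattices in the Gaussian core
  model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Heimendahl, Marafioti, Thiemeyer, Vallentin, and Zimmermann computed
  the eigenvalues of the Hessian of Gaussian potential energy at
  critical even unimodular lattices up to dimension $32$. We give a
  short proof of their formula, by differentiating the Poisson
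  summation formula twice along the space of lattices. The eigenvalues
  attached to the root system are read off from matrix entries or from
  two traces. Neither harmonic polynomials nor representations of Weyl
  groups are needed. For the self-dual Gaussian we evaluate the
  formula in closed form, which reduces the existence of local maxima
  in dimension $32$ to the inequality $\pi^2 E_4(i) < 72/5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L \subseteq \R^n$ be a lattice and let $f_\alpha(r) = e^{-\alpha r}$
with $\alpha > 0$. The Gaussian core model assigns to $L$ the energy
\[
  \Ecal(f_\alpha, L) = \sum_{x \in L \setminus \{0\}} f_\alpha(\|x\|^2).
\]
We study this function on the manifold of lattices of point density
$1$, near a lattice which is even (all squared norms are even
integers) and unimodular (equal to its dual $L^*$). The dimension $n$
is then a multiple of $8$.

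Sarnak and Str\"ombergsson \cite{SS} proved that $E_8$ and the Leech
lattice $\Lambda_{24}$ are local minima for every $\alpha$. Coulangeon
\cite{Coulangeon} gave a proof based on spherical $4$-designs, and
Cohn, Kumar, Miller, Radchenko, and Viazovska \cite{CKMRV} later
showed that both lattices are universally optimal.

When the shells of $L$ are only $2$-designs, the Hessian can have
several eigenvalues. Heimendahl, Marafioti, Thiemeyer, Vallentin, and
Zimmermann \cite{HMTVZ} showed that for $n \leq 32$ they are an
explicit affine function of the eigenvalues of the quadratic form
\begin{equation}
  \label{eq:Q}
  Q[H] = \sum_{x \in L,\; \|x\|^2 = 2} (x^{\sf T} H x)^2
\end{equation}
on symmetric matrices, and they found the eigenvalues of $Q$ for all
root systems. Their proof splits $(x^{\sf T} H x)^2$ into harmonic
components, applies Hecke's theorem on theta series with harmonic
coefficients, and decomposes the space of symmetric matrices into
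irreducible representations of the Weyl group. In dimension $32$ they
certify signs by coefficient bounds which rest on Deligne's
theorem. Joharian, Vallentin, and Zimmermann \cite{JVZ} extended the
formula to modular lattices, using the same harmonic decomposition.
Here we prove the results of \cite{HMTVZ} on the Hessian without any
of these tools.

\subsection{Structure of the paper and main results}

Section~\ref{sec:Toolbox} lists the classical facts we use. In
Section~\ref{sec:Strategy} we prove the Hessian formula
\cite[Theorem~3.1]{HMTVZ}, which is our Theorem~\ref{thm:main}. In
Section~\ref{sec:Eigenvalues} we find the eigenvalues of $Q$,
recovering \cite[Theorem~4.1]{HMTVZ}. Section~\ref{sec:Results} draws
the following consequences.

\subsubsection{Dimensions 8 and 16}

The lattice $E_8$ is always a local minimum. For large $\alpha$ the
lattice $D_{16}^+$ is a local minimum and $E_8 \perp E_8$ is a saddle
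point. For $\alpha = \pi$ the last two are both saddle points.

\subsubsection{Dimension 24}

One closed formula replaces the numerical table of eigenvalues for
$\alpha = \pi$ in \cite{HMTVZ}, and it gives the Morse index of every
Niemeier lattice.

\subsubsection{Dimension 32}

The lattices without roots are local maxima for $\alpha = \pi$; this
is the answer given in \cite{HMTVZ} to a question of Regev and
Stephens-Davidowitz \cite{RSD}. If the roots do not form a $2$-design,
then the lattice is critical for no $\alpha \neq \pi$, whereas
\cite{HMTVZ} treats one such lattice at $\alpha = 14$. For these
lattices the Hessian formula needs a correction term, which we
determine in Proposition~\ref{prop:unbalanced}.

\subsubsection{Proof techniques}

By Poisson summation the Hessian, as a function of $\tau = i\alpha/\pi$,
transforms under $\tau \mapsto -1/\tau$ like the theta series. The
\emph{difference} of its values in two unit directions is $\tau^2$
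times a power series in $e^{2\pi i \tau}$, and this series is
therefore a cusp form. Averaging over the second direction finishes
the proof.

Several ingredients come from earlier work. Deducing the $2$-design
property from the absence of cusp forms is Venkov's argument
\cite{Venkov1978}. The link between the first derivative of the theta
series along the space of lattices and modular forms of weight $n/2+2$
appears in Cervi\~no and Hein \cite{CH}. Identifying a cusp form of
weight $n/2+4$ by its first coefficient is the idea of
\cite{HMTVZ}. Our treatment of $E_6$, $E_7$, $E_8$ is an operator
version of the fourth moment criterion for designs, see Venkov
\cite{Venkov2001}. The eigenvalues of $Q$ can also be derived from the
spectra of the non-orthogonality graphs of root systems, tabulated by
Hall and Shpectorov \cite{HS}; we do not use those tables.

\section{Toolbox}
\label{sec:Toolbox}

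From now on $L$ is an even unimodular lattice of dimension $n \leq 32$.
Its shells are the sets $L(2m) = \{x \in L : \|x\|^2 = 2m\}$, and we put
\[
  k = n/2, \qquad a_m = |L(2m)|, \qquad h = a_1/n.
\]

\subsection{Spherical designs}

Let $\Scal^n$ be the space of real symmetric $n \times n$ matrices with
inner product $\langle A, A' \rangle = \Tr(AA')$, and write
$A[x] = x^{\sf T} A x = \langle A, xx^{\sf T} \rangle$. The traceless
matrices form a subspace $\Tcal_0^n$ of dimension $d = (n-1)(n+2)/2$.
A shell $X$ is a spherical $2$-design when $\sum_{x \in X} xx^{\sf T}$
is a multiple of $I_n$. The failure of this condition for $L(2)$ is
measured by
\[
  G = \sum_{x \in L(2)} xx^{\sf T} - 2h I_n \in \Tcal_0^n.
\]
We call $L$ \emph{balanced} if $G = 0$. This includes the case
$L(2) = \emptyset$.

\subsection{Theta series and modular forms}

We refer to Serre \cite[Chapter~VII]{Serre} for this subsection. Let
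$\tau$ be in the upper half plane and let $q = e^{2\pi i \tau}$. For a
lattice $M \subseteq \R^n$ of point density $1$, the series
$\Theta_M(\tau) = \sum_{x \in M} e^{\pi i \tau \|x\|^2}$ satisfies, by
Poisson summation and because $8 \mid n$,
\begin{equation}
  \label{eq:Poisson}
  \Theta_M(-1/\tau) = \tau^{k}\, \Theta_{M^*}(\tau).
\end{equation}
For any polynomial $p$ we abbreviate
\[
  \theta(p) = \sum_{x \in L} p(x)\, q^{\|x\|^2/2},
\]
which is a power series in $q$ since $L$ is even.

We say that a function $f$ \emph{has weight} $w$ if
$f(-1/\tau) = \tau^w f(\tau)$. A power series in $q$ which converges
for $|q| < 1$ and has even weight $w$ is a modular form, and it is a
cusp form if its constant term is zero. The modular forms make up the
ring $\C[E_4, E_6]$, where
\[
  E_4 = 1 + 240 \sum_{m \geq 1} \sigma_3(m) q^m, \qquad
  E_6 = 1 - 504 \sum_{m \geq 1} \sigma_5(m) q^m,
\]
and the cusp forms are the multiples of
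$\Delta = (E_4^3 - E_6^2)/1728 = q\prod_{m \geq 1} (1-q^m)^{24}$. So
the cusp forms of weight $k+2$ and of weight $k+4$ are spanned by the
following series $C = \sum c_m q^m$ and $B = \sum b_m q^m$.
\begin{center}
  \begin{tabular}{@{}lcccc@{}}
    \toprule
    $n$ & $8$ & $16$ & $24$ & $32$ \\
    \midrule
    $C$ (weight $k+2$) & $0$ & $0$ & $0$ & $E_6 \Delta$ \\
    $B$ (weight $k+4$) & $0$ & $\Delta$ & $E_4 \Delta$ & $E_4^2 \Delta$ \\
    \bottomrule
  \end{tabular}
\end{center}
In each case a cusp form $\gamma q + O(q^2)$ of the given weight equals
$\gamma C$, respectively $\gamma B$.

\subsection{Values at $\tau = i$}

This subsection is not needed for Theorem~\ref{thm:main}. Let
$D = q \frac{d}{dq}$ and $E_2 = 1 - 24 \sum_{m \geq 1} \sigma_1(m) q^m$.
Ramanujan's identities read
\[
  DE_2 = \frac{E_2^2 - E_4}{12}, \quad
  DE_4 = \frac{E_2 E_4 - E_6}{3}, \quad
  DE_6 = \frac{E_2 E_6 - E_4^2}{2}, \quad
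  D\Delta = E_2 \Delta,
\]
and the transformation laws of $E_2$ and $E_6$ give $E_2(i) = 3/\pi$
and $E_6(i) = 0$; see Zagier \cite[Sections~2 and~5]{Zagier}. In
particular $\Delta(i) = E_4(i)^3/1728$.

Put $\kappa = \pi^2 E_4(i)$. At $\tau = i$ we have
$0.001867 < q < 0.001868$. Since $\sigma_3(2) = 9$ and
$\sigma_3(m) \leq m^4 \leq 10^{m-1}$ for $m \geq 3$, the value $E_4(i)$
lies between $1 + 240q + 2160q^2 > 1.4556$ and
$1 + 240q/(1-10q) < 1.4569$. Hence
\begin{equation}
  \label{eq:kappa}
  14.36 < \kappa < 14.38.
\end{equation}

\begin{lemma}
  \label{lem:value}
  For a modular form $f$ of weight $k$ let
  $S(f) = 4\pi^2 D^2 f(i) - 2\pi (k+1) Df(i)$. If $f = E_4^a \Delta^b$,
  then
  \[
    S(f) = \left( \frac{24a - k}{36}\, \kappa - \frac{k(k+1)}{4} \right) f(i).
  \]
\end{lemma}

\begin{proof}
  We have $u = Df/f = \frac{k}{12} E_2 - \frac{a}{3} E_6/E_4$. Thus
  \[
    u(i) = \frac{k}{4\pi}, \qquad
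    Du(i) = \frac{k}{144}\left(\frac{9}{\pi^2} - E_4(i)\right) + \frac{a}{6} E_4(i),
  \]
  and it remains to insert this into $Df = uf$ and $D^2 f = (u^2 + Du) f$.
\end{proof}

\subsection{Root systems}

The vectors in $L(2)$ are the roots of $L$. They form an orthogonal sum
of irreducible root systems of types $A$, $D$, $E$, see
\cite[Chapter~4]{CS}. In rank $r$ we use the models
\[
  A_r = \{e_i - e_j : i \neq j\} \subseteq \R^{r+1}, \qquad
  D_r = \{\pm e_i \pm e_j : i < j\} \subseteq \R^r \quad (r \geq 4).
\]
The Coxeter number of an irreducible root system $R$ of rank $r$ is
$h(R) = |R|/r$. It equals $r+1$ for $A_r$, $2(r-1)$ for $D_r$, and
$12$, $18$, $30$ for $E_6$, $E_7$, $E_8$. On the span of $R$ one has
\begin{equation}
  \label{eq:root-design}
  \sum_{x \in R} xx^{\sf T} = 2 h(R) I_r.
\end{equation}
Indeed, the left hand side commutes with the reflection in each root,
so each root is an eigenvector. Non-orthogonal roots belong to the same
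eigenvalue, so the matrix is scalar, and its trace is $2|R|$.

\section{Strategy}
\label{sec:Strategy}

Up to isometry, the lattices of point density $1$ are the lattices
$e^{H/2} L$ with $H \in \Tcal_0^n$. We expand their theta series
termwise:
\[
  \Theta_{e^{tH/2}L}(\tau) = \sum_{x \in L} e^{\pi i \tau\, e^{tH}[x]}
  = \Theta_L(\tau) + t F_1(\tau, H) + t^2 F_2(\tau, H) + O(t^3),
\]
where
\begin{equation}
  \label{eq:F}
  F_1(\tau, H) = \pi i \tau\, \theta(H[x]), \qquad
  F_2(\tau, H) = \frac{(\pi i \tau)^2}{2}\, \theta(H[x]^2)
  + \frac{\pi i \tau}{2}\, \theta(H^2[x]).
\end{equation}
At $\tau = i\alpha/\pi$ we have $\pi i \tau = -\alpha$ and
$q = e^{-2\alpha}$. There $F_1$ and $F_2$ are the gradient
$\langle \nabla \Ecal(f_\alpha, L), H \rangle$ and the Hessian
$\nabla^2 \Ecal(f_\alpha, L)[H]$, normalized as in Coulangeon and
Sch\"urmann \cite{CSch} and in \cite{HMTVZ}.

The dual of $e^{tH/2} L$ is $e^{-tH/2} L$. Comparing powers of $t$
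in~\eqref{eq:Poisson} therefore gives
\begin{equation}
  \label{eq:symmetry}
  F_1(-1/\tau, H) = -\tau^k F_1(\tau, H), \qquad
  F_2(-1/\tau, H) = \tau^k F_2(\tau, H).
\end{equation}

\subsection{The gradient}

The first identity in~\eqref{eq:symmetry} says that $\theta(H[x])$ has
weight $k+2$. So it is a cusp form, and its coefficient of $q$ is
$\langle G, H \rangle$. Hence $\theta(H[x]) = \langle G, H \rangle C$
for all $H \in \Tcal_0^n$. Splitting off the trace we get
\begin{equation}
  \label{eq:second-moment}
  \theta(A[x]) = \langle G, A \rangle\, C + \frac{\Tr A}{n}\, \theta(\|x\|^2)
  \qquad \text{for all } A \in \Scal^n.
\end{equation}
If $n \leq 24$, then $C = 0$, and the coefficient of $q$ shows that
$G = 0$. We also see that $L$ is balanced if and only if all its
nonempty shells are $2$-designs, and that a balanced lattice is
critical for every $\alpha$.

\subsection{The Hessian}

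Let $L$ be balanced and let $H, K \in \Tcal_0^n$ be unit vectors, that
is, $\Tr H^2 = \Tr K^2 = 1$. By~\eqref{eq:second-moment},
\begin{equation}
  \label{eq:same}
  \theta(H^2[x]) = \theta(K^2[x]) = \frac{2}{n} \sum_{m \geq 1} m a_m q^m,
\end{equation}
so the terms linear in $\tau$ cancel in the difference
\[
  F_2(\tau, H) - F_2(\tau, K) = \frac{(\pi i \tau)^2}{2}\, \theta(H[x]^2 - K[x]^2).
\]
The left hand side has weight $k$ by~\eqref{eq:symmetry}. Therefore the
series on the right has weight $k+4$. It is a cusp form whose
coefficient of $q$ is $Q[H] - Q[K]$, and so
\begin{equation}
  \label{eq:difference}
  \theta(H[x]^2 - K[x]^2) = (Q[H] - Q[K])\, B.
\end{equation}
Now let $K$ run through an orthonormal basis $K_1, \ldots, K_d$ of
$\Tcal_0^n$. By Parseval's identity,
\[
  \frac{1}{d} \sum_{j=1}^d K_j[x]^2
  = \frac{1}{d} \left\| xx^{\sf T} - \frac{\|x\|^2}{n} I_n \right\|^2
  = \frac{2 \|x\|^4}{n(n+2)},
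\]
so the average of~\eqref{eq:difference} is
\begin{equation}
  \label{eq:fourth-moment}
  \theta(H[x]^2) = \left( Q[H] - \frac{8 a_1}{n(n+2)} \right) B
  + \frac{8}{n(n+2)} \sum_{m \geq 1} m^2 a_m q^m.
\end{equation}
Inserting~\eqref{eq:same} and~\eqref{eq:fourth-moment} into~\eqref{eq:F}
yields $\nabla^2 \Ecal(f_\alpha, L)[H] = \mu(L, Q[H], \alpha)$, where
\begin{equation}
  \label{eq:main}
  \begin{split}
    \mu(L, \lambda, \alpha) = {} & \frac{\alpha^2}{2}
    \left( \lambda - \frac{8a_1}{n(n+2)} \right) \sum_{m \geq 1} b_m e^{-2\alpha m} \\
    & + \frac{1}{n(n+2)} \sum_{m \geq 1} a_m\, 2\alpha m
    \bigl( 2\alpha m - (n/2+1) \bigr) e^{-2\alpha m}.
  \end{split}
\end{equation}
As $\mu$ is affine in $\lambda$, the Hessian is a linear combination of
the forms $Q[H]$ and $\Tr H^2$. This proves the main theorem.

\begin{theorem}
  \label{thm:main}
  Let $L$ be an even unimodular lattice of dimension $n \leq 32$ which
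  is balanced, as is automatic for $n \leq 24$. Then for every
  $\alpha > 0$ the lattice $L$ is critical, and the eigenvalues of
  $\nabla^2 \Ecal(f_\alpha, L)$ are the numbers $\mu(L, \lambda, \alpha)$,
  where $\lambda$ runs, with multiplicity, through the eigenvalues of
  $Q$ on $\Tcal_0^n$.
\end{theorem}

\begin{corollary}
  \label{cor:large}
  Let $L$ be balanced and let $\alpha$ be sufficiently large. If $L$
  has no roots, or if $Q$ is positive definite on $\Tcal_0^n$, then $L$
  is a local minimum. Otherwise $L$ is a saddle point, and its Morse
  index is the multiplicity of the eigenvalue $0$ of $Q$.
\end{corollary}

\begin{proof}
  Without roots we have $\lambda = a_1 = 0$, and~\eqref{eq:main} is
  positive once $4\alpha > n/2 + 1$. With roots, $Q$ is positive
  semidefinite and nonzero on $\Tcal_0^n$, and the claim follows from
  \begin{equation}
    \label{eq:asymptotic}
    \mu(L, \lambda, \alpha) = \frac{\alpha}{2} (\alpha \lambda - 2h) e^{-2\alpha}
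    + O(\alpha^2 e^{-4\alpha}).
  \end{equation}
  Here we used $b_1 = 1$ for $n \geq 16$. For $n = 8$ the value of $b_1$
  does not matter, as~\eqref{eq:fourth-moment} forces
  $\lambda = 8a_1/(n(n+2))$.
\end{proof}

\subsection{Unbalanced lattices}

In \cite{HMTVZ} formula~\eqref{eq:main} is derived under the assumption
that all shells are $2$-designs, so Theorem~\ref{thm:main} has the same
scope. The assumption is not repeated in the statement of
\cite[Theorem~3.1]{HMTVZ}, but it cannot be dropped. Take
$L = E_8 \perp \Lambda_{24}$ and a unit vector $H \in \Tcal_0^{32}$ which
annihilates $E_8$. The roots contribute nothing to the bilinear form of
the Hessian at $(H, K)$, whatever $K$ is. So for large $\alpha$ the
Hessian has an eigenvalue of size $O(\alpha^2 e^{-4\alpha})$. No value
of~\eqref{eq:asymptotic} is that small, because $h > 0$.

One extra term gives a formula which holds for all lattices.

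\begin{proposition}
  \label{prop:unbalanced}
  Let $L$ be any even unimodular lattice of dimension $32$. For a unit
  vector $H \in \Tcal_0^{32}$ put $g(H) = \langle G, H^2 \rangle$. Then
  \[
    \nabla^2 \Ecal(f_\alpha, L)[H]
    = \mu\left(L, Q[H] - \tfrac{2}{9} g(H), \alpha\right)
    + g(H) \sum_{m \geq 1} c_m \left( \frac{\alpha^2 m}{9} - \frac{\alpha}{2} \right)
    e^{-2\alpha m}.
  \]
\end{proposition}

\begin{proof}
  Differentiating $C(-1/\tau) = \tau^{18} C(\tau)$ gives
  $(DC)(-1/\tau) = \tau^{20} DC + \frac{9}{\pi i} \tau^{19} C$. Hence
  $U = \frac{1}{9}(\pi i \tau)^2 DC + \frac{1}{2}\pi i \tau\, C$ has
  weight $16$. Put $P_H = \theta(H[x]^2) - \frac{2}{9} g(H) DC$.
  By~\eqref{eq:second-moment},
  \[
    F_2(\tau, H) - g(H) U = \frac{(\pi i \tau)^2}{2} P_H
    + \frac{\pi i \tau}{2n}\, \theta(\|x\|^2).
  \]
  As before, $P_H - P_K$ is a cusp form of weight $20$. The matrix
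  $\sum_j K_j^2$ does not depend on the orthonormal basis, so it
  commutes with all orthogonal matrices and is scalar. Thus
  $\sum_j g(K_j) = 0$. Averaging now gives~\eqref{eq:fourth-moment} with
  $P_H$ on the left and with $Q[H] - \frac{2}{9} g(H)$ in place of
  $Q[H]$. It remains to set $\tau = i\alpha/\pi$.
\end{proof}

\section{Eigenvalues of~\eqref{eq:Q}}
\label{sec:Eigenvalues}

For a root system $R$ the eigenvalues of $Q[H] = \sum_{x \in R} H[x]^2$
are those of the self-adjoint operator
\[
  T(H) = \sum_{x \in R} H[x]\, xx^{\sf T}.
\]

\subsection{Irreducible root systems}

\begin{theorem}
  \label{thm:eigenvalues}
  Let $R$ be irreducible of rank $r$. Then $I_r$ is an eigenvector of
  $T$ with eigenvalue $4h(R)$, and the remaining eigenvalues on
  $\Scal^r$ are as follows.
  \begin{center}
    \begin{tabular}{@{}cl@{}}
      \toprule
      $R$ & \textup{eigenvalues (multiplicities)} \\
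      \midrule
      $A_r$, $r \geq 2$ & $2(r+1)$ \ $(r)$, \qquad $4$ \ $(r(r-1)/2 - 1)$ \\
      $D_r$, $r \geq 4$ & $4(r-2)$ \ $(r-1)$, \qquad $8$ \ $(r(r-1)/2)$ \\
      $E_6$ & $12$ \ $(20)$ \\
      $E_7$ & $16$ \ $(27)$ \\
      $E_8$ & $24$ \ $(35)$ \\
      \bottomrule
    \end{tabular}
  \end{center}
\end{theorem}

\begin{proof}
  The first claim follows from~\eqref{eq:root-design}, and it settles
  $A_1$.

  \smallskip

  \emph{Type $A$.} Let $N = r+1 \geq 3$ and identify $\Scal^r$ with the
  symmetric $N \times N$ matrices whose rows sum to zero. From
  $H[e_i - e_j] = H_{ii} + H_{jj} - 2H_{ij}$ we get
  \[
    T(H)_{ij} = 4H_{ij} - 2(H_{ii} + H_{jj}) \quad (i \neq j), \qquad
    T(H)_{ii} = 2N H_{ii} + 2 \Tr H.
  \]
  Consider the map $\Scal^r \to \R^N$ which takes the diagonal. It is
  onto, because its image contains all $e_i + e_j$ with $i \neq j$. On
  its kernel, of dimension $r(r+1)/2 - N = r(r-1)/2 - 1$, the operator
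  $T$ is multiplication by $4$. On the quotient $\R^N$ it acts as
  $2N I_N + 2J$, where $J$ is the all-ones matrix. This matrix has
  eigenvalues $4N$ (once) and $2N$ ($r$ times).

  \smallskip

  \emph{Type $D$.} From $H[e_i \pm e_j] = H_{ii} + H_{jj} \pm 2H_{ij}$ we get
  \[
    T(H)_{ij} = 8H_{ij} \quad (i \neq j), \qquad
    T(H)_{ii} = 4(r-2) H_{ii} + 4 \Tr H.
  \]
  So $T$ is multiplication by $8$ on the matrices with zero diagonal,
  and by $4(r-2)$ on the traceless diagonal matrices.

  \smallskip

  \emph{Type $E$.} For roots $x$, $y$ we have
  $x \cdot y \in \{0, \pm 1\}$ unless $y = \pm x$.
  With~\eqref{eq:root-design} this gives
  $\sum_{y \in R} (x \cdot y)^4 = \sum_{y \in R} (x \cdot y)^2 + 24 = 4h(R) + 24$.
  Hence
  \[
    \Tr T = \sum_{x \in R} \|x\|^4 = 4|R|, \qquad
    \Tr T^2 = \sum_{x, y \in R} (x \cdot y)^4 = |R|\,(4h(R) + 24).
  \]
  After removing the eigenvalue $4h(R)$ we are left with the following.
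  \begin{center}
    \begin{tabular}{@{}cccc@{}}
      \toprule
      $R$ & number of eigenvalues & sum & sum of squares \\
      \midrule
      $E_6$ & $20$ & $240 = 20 \cdot 12$ & $2880 = 20 \cdot 12^2$ \\
      $E_7$ & $27$ & $432 = 27 \cdot 16$ & $6912 = 27 \cdot 16^2$ \\
      $E_8$ & $35$ & $840 = 35 \cdot 24$ & $20160 = 35 \cdot 24^2$ \\
      \bottomrule
    \end{tabular}
  \end{center}
  In each row the variance is zero, so all eigenvalues equal their mean.
\end{proof}

\subsection{Orthogonal sums}

\begin{theorem}
  \label{thm:sums}
  Let $R = R_1 \perp \cdots \perp R_s$ span $\R^n$, with $R_i$
  irreducible of rank $r_i$. The eigenvalues of $Q$ on $\Scal^n$ are
  those of all the components, together with $0$ with multiplicity
  $\sum_{i<j} r_i r_j$.

  If $L$ is balanced and has roots, then $L(2)$ spans $\R^n$ and all
  its components have Coxeter number $h$. The eigenvalues on
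  $\Tcal_0^n$ are then obtained by deleting one copy of $4h$.
\end{theorem}

\begin{proof}
  Write $H$ in block form. Then $T$ annihilates the off-diagonal blocks
  and acts on the $i$-th diagonal block as the operator of $R_i$. For
  the second part compare $G = 0$ with~\eqref{eq:root-design}, and note
  that $\Tcal_0^n$ is the orthogonal complement of the eigenvector
  $I_n$.
\end{proof}

By Corollary~\ref{cor:large}, for large $\alpha$ a balanced lattice with
roots is thus a local minimum if its root system is irreducible, and
otherwise a saddle point of index $\sum_{i<j} r_i r_j$.

\section{Concrete results}
\label{sec:Results}

For the classification of even unimodular lattices up to dimension $24$
we refer to \cite[Chapters~16 and~18]{CS}. We first
evaluate~\eqref{eq:main} at $\alpha = \pi$, where it reads
\[
  \mu(L, \lambda, \pi) = \frac{\pi^2}{2} \left( \lambda - \frac{8h}{n+2} \right) B(i)
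  + \frac{S(\Theta_L)}{n(n+2)}.
\]
Let $n \in \{16, 24, 32\}$. Then $B(i) = E_4(i)^{n/8+1}/1728$. The
modular form $\Theta_L = 1 + nhq + \cdots$ equals $E_4^2$ for $n = 16$,
so that $h = 30$, and it equals
$E_4^{n/8} + n(h-30) E_4^{n/8-3} \Delta$ for $n = 24, 32$.
Lemma~\ref{lem:value} gives
\[
  \frac{S(\Theta_L)}{E_4(i)^{n/8}} =
  \begin{cases}
    \frac{10}{9} \kappa - 18 & \text{if } n = 16, \\[2pt]
    \frac{5}{3} \kappa - 39 - \frac{h-30}{72} \left( \frac{1}{3}\kappa + 39 \right)
      & \text{if } n = 24, \\[2pt]
    \frac{20}{9} \kappa - 68 + \frac{h-30}{54} \left( \frac{2}{9}\kappa - 68 \right)
      & \text{if } n = 32.
  \end{cases}
\]
Collecting terms, we obtain
\begin{equation}
  \label{eq:closed}
  \mu(L, \lambda, \pi) = \frac{E_4(i)^{n/8}}{3456}
  \bigl( \kappa \lambda - 216 - (h - 30) \gamma_n \bigr),
\end{equation}
with $\gamma_{16} = 0$, $\gamma_{24} = 3 + \kappa/3$, and
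$\gamma_{32} = 4 + 2\kappa/9$.

\subsection{Dimension 8}

Here $B = 0$, and for $\alpha \geq \pi$ every term of the second sum
in~\eqref{eq:main} is positive. By~\eqref{eq:symmetry} the Hessians at
$\alpha$ and at $\pi^2/\alpha$ differ by a positive factor. So $E_8$ is
a local minimum for all $\alpha$, as shown in \cite{SS, Coulangeon}.

\subsection{Dimension 16}

For $D_{16}^+$ the eigenvalues of $Q$ on $\Tcal_0^{16}$ are $8$ and
$56$, with multiplicities $120$ and $15$. For $E_8 \perp E_8$ they are
$0$, $24$, and $120$, with multiplicities $64$, $70$, and $1$. For large
$\alpha$ the first lattice is a local minimum and the second is a saddle
point. At $\alpha = \pi$ the sign of $\mu$ is that of
$\kappa \lambda - 216$. So both are saddle points, of index $120$ and
$64$ respectively.

\subsection{Dimension 24}

For large $\alpha$ the local minima are $\Lambda_{24}$ and the lattices
with root systems $A_{24}$ and $D_{24}$, and all others are saddle
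points. At $\alpha = \pi$ formula~\eqref{eq:closed} shows that $\mu$ has
the sign of $\lambda - \lambda^*(h)$, where
\[
  \lambda^*(h) = \frac{h - 30}{3} + \frac{3(h + 42)}{\kappa}.
\]
This function is increasing, and~\eqref{eq:kappa} gives
$\lambda^*(h) < 4h/5$ for $h \geq 0$ as well as
\[
  \lambda^*(2) < 0 < \lambda^*(3), \qquad
  \lambda^*(9) < 4 < \lambda^*(10), \qquad
  \lambda^*(17) < 8 < \lambda^*(18).
\]
By Section~\ref{sec:Eigenvalues}, every eigenvalue of $Q$ other than
$0$, $4$, $8$ is at least $4h/5$. Hence the Hessian is nondegenerate,
and its negative eigenvalues come exactly from
\[
  \lambda = 0 \text{ if } h \geq 3, \qquad
  \lambda = 4 \text{ if } h \geq 10, \qquad
  \lambda = 8 \text{ if } h \geq 18.
\]
The Morse index is the sum of the corresponding multiplicities.

In particular, $\Lambda_{24}$ and the lattice with root system
$A_1^{24}$ are local minima at $\alpha = \pi$. The other $22$ lattices
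are saddle points: a reducible root system with $h \geq 3$ has the
eigenvalues $0$ and $4h$, while $A_{24}$ (with $h = 25$) has $4$ and
$50$, and $D_{24}$ (with $h = 46$) has $8$ and $88$.

\subsection{Dimension 32}

By~\eqref{eq:F} and~\eqref{eq:second-moment} the gradient is
\[
  \nabla \Ecal(f_\alpha, L) = -\alpha\, E_6(i\alpha/\pi)\, \Delta(i\alpha/\pi)\, G.
\]
The factor $\Delta(i\alpha/\pi)$ is positive. The factor
$E_6(i\alpha/\pi)$ is strictly increasing in $\alpha$, as its
$q$-expansion shows, and it vanishes at $\alpha = \pi$. So an unbalanced
lattice is critical for $\alpha = \pi$ and for no other $\alpha$.
Examples are $E_8 \perp \Lambda_{24}$ and the lattice with root system
$A_1^8 A_3^8$ considered in \cite{HMTVZ}.

Finally let $L$ have no roots; King \cite{King} showed that there are
millions of such lattices. Then $L$ is balanced and $h = \lambda = 0$.
By~\eqref{eq:closed} and~\eqref{eq:kappa}, all eigenvalues of the
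Hessian at $\alpha = \pi$ are equal to
\[
  \frac{5\, E_4(i)^4}{2592} \left( \pi^2 E_4(i) - \frac{72}{5} \right) < 0.
\]
Thus every even unimodular lattice of dimension $32$ without roots is a
local maximum for $f_\pi$-potential energy.

\end{document}
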